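\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\vp{\varphi}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cv{c_{\rm v}}
\def\pr{P_{\rm r}}
\def\ub{u_{\rm b}}
\def\tb{\theta_{\rm b}}
\def\pd{\partial}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\tn#1{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}

\title{\bf\Large Large stationary waves of viscous heat-conductive gases\\
in half space: instability and time-periodic outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
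We study the outflow problem on a half line for an ideal polytropic gas with constant viscosity and heat conductivity. Its stationary solutions of small amplitude are known to be asymptotically stable. We prove that stability can fail at large amplitude. For every adiabatic constant $\gamma>1$, every far-field Mach number $M_+\ge1$ and every sufficiently small Prandtl number, there is an open set of boundary data whose stationary solution is spectrally and nonlinearly unstable. The instability is oscillatory, and the number of unstable eigenvalues can be arbitrarily large. Unstable subsonic flows exist when $\gamma>3$. For $M_+>1$ and small Prandtl number we also prove that constant boundary data can sustain non-stationary time-periodic flows. The instability comes from an acoustic resonance between a standing shock and a cold boundary, driven by the heat released at the shock. The proofs use no spectral hypothesis and no numerical computation.
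\end{abstract}

\begin{description}
\item[{\it Keywords:}] Compressible Navier--Stokes equation; outflow problem; boundary layer solution; instability; Hopf bifurcation.
\item[{\it Mathematics Subject Classification:}] 35B35; 35B32; 35B10; 76N15.
\end{description}

\section{Introduction and main result}

\subsection{Formulation of the problem}

This paper concerns a viscous heat-conductive gas which leaves the half line $x>0$ through its boundary. The density $\rho$, the velocity $u$ and the temperature $\theta$ obey
\begin{equation}\label{nse}
\begin{gathered}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p-\mu u_x)_x=0,\\
\Bigl\{\rho\Bigl(\cv\theta+\frac{u^2}2\Bigr)\Bigr\}_t
+\Bigl\{\rho u\Bigl(\cv\theta+\frac{u^2}2\Bigr)+pu-\mu uu_x-\kappa\theta_x\Bigr\}_x=0 .
\end{gathered}
\end{equation}
Here $p=R\rho\theta$, $\cv=R/(\gamma-1)$ with $\gamma>1$, and $R,\mu,\kappa$ are positive constants. We prescribe constant data
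\begin{equation}\label{bc}
(u,\theta)(t,0)=(\ub,\tb),\qquad
\lim_{|x|\to\infty}(\rho,u,\theta)(t,x)=(\rho_+,u_+,\theta_+),
\end{equation}
with $\ub,u_+<0$ and $\tb,\rho_+,\theta_+>0$. The Mach number and the Prandtl number are
\[
M_+:=\frac{|u_+|}{\sqrt{\gamma R\theta_+}},\qquad \pr:=\frac{\mu\gamma\cv}{\kappa}.
\]

Kawashima, Nakamura, Nishibata and Zhu \cite{knnz} constructed the stationary solutions with $(\ub,\tb)$ close to $(u_+,\theta_+)$. They proved asymptotic stability in the supersonic, the transonic and the subsonic case. Wang, Wang and Yu \cite{wwy} have recently found all stationary solutions, with no restriction on the amplitude. Two questions remain. Is every stationary solution stable? Does a flow with constant boundary data always become stationary near the boundary, as in the picture which Matsumura \cite{matsumura} proposed for the isentropic model? We show that the answer to both is no.

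\subsection{Dimensionless form}

Let $m:=\rho_+|u_+|$ and $V:=|u_+|+R\theta_+/|u_+|$. We reverse the signs of $x$ and $u$, and measure $\rho,u,\theta,x,t$ in the units $m/V$, $V$, $V^2/R$, $\kappa/(Rm)$, $\kappa/(RmV)$. The gas then occupies $\R_-:=(-\infty,0)$ and flows to the right. The problem keeps the form \eqref{nse}, \eqref{bc}, now with $\ub>0$ and
\begin{equation}\label{dim}
\begin{gathered}
R=\kappa=1,\qquad \cv=\frac1{\gamma-1},\qquad \mu=\frac{\gamma-1}{\gamma}\pr,\\
u_+=\frac{\gamma M_+^2}{1+\gamma M_+^2},\qquad \rho_+=\frac1{u_+},\qquad \theta_+=u_+(1-u_+).
\end{gathered}
\end{equation}
We use this form from now on. The fluxes of mass, momentum and energy at infinity are $1$, $1$ and $E:=(\cv+1)\theta_++u_+^2/2$. Hence a stationary solution is a triple $(1/u,u,\theta)(x)$ of positive functions which satisfies \eqref{bc} and
\begin{equation}\label{ode}
\mu u'=F(u,\theta):=u+\frac\theta u-1,\qquad
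\theta'=G(u,\theta):=\cv\theta+u-\frac{u^2}2-E .
\end{equation}
In particular, there is at most one for given boundary data.

\subsection{Main results}

A number $\lambda$ with $\re\lambda>0$ is called an \emph{unstable eigenvalue} of a stationary solution if the linearized problem has a non-trivial solution $e^{\lambda t}\Phi(x)$ with $\Phi\in H^2(\R_-)$.

\begin{theorem}\label{th-sp}
{\rm (i)} Let $\gamma>1$, $M_+\ge1$ and $N\ge1$. There is $P_*=P_*(\gamma,M_+,N)>0$ with the following property. For each $\pr\in(0,P_*)$ there is a non-empty open set of boundary data $(\ub,\tb)$ for which the stationary solution exists and has at least $N$ distinct conjugate pairs of non-real unstable eigenvalues.

{\rm (ii)} Let $\gamma^{-1/2}<M_+<1$ and
\begin{equation}\label{subcond}
(\gamma-1)M_+^2(\gamma M_+-1)>2(M_++1),
\end{equation}
which holds if $\gamma>3$ and $M_+$ is close to $1$. For each sufficiently small $\pr>0$ there is a stationary solution with an unstable eigenvalue.
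\end{theorem}

These stationary solutions are unstable for the nonlinear problem as well.

\begin{theorem}\label{th-nl}
Let $\gamma>1$ and $M_+,\pr>0$, and let $(\tilde\rho,\tilde u,\tilde\theta)$ be a stationary solution with an unstable eigenvalue. There is $\ep_0>0$ such that, for every $k\ge1$ and $\ep_1>0$, the problem \eqref{nse}, \eqref{bc} has a smooth solution on some interval $[0,T]$ with
\[
\|(\rho,u,\theta)(0)-(\tilde\rho,\tilde u,\tilde\theta)\|_{H^k}\le\ep_1,\qquad
\|(\rho,u,\theta)(T)-(\tilde\rho,\tilde u,\tilde\theta)\|_{L^\infty}\ge\ep_0 .
\]
\end{theorem}

The last theorem gives flows which oscillate for all time.

\begin{theorem}\label{th-per}
Let $\gamma>1$, $M_+>1$ and $0<\pr<P_*(\gamma,M_+,1)$. There is a sequence of constant boundary data $(\ub^i,\tb^i)$ for which \eqref{nse}, \eqref{bc} has a classical solution that is periodic in $t$ and not stationary. These solutions have positive density and temperature and tend to $(\rho_+,u_+,\theta_+)$ exponentially as $|x|\to\infty$. As $i\to\infty$ they converge uniformly to a stationary solution.
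\end{theorem}

\begin{remark}
(i) The stationary solutions of Theorem \ref{th-sp} (i) contain a strong, nearly isothermal shock just in front of a cold boundary. The gas between the two is an acoustic resonator with small losses. When the shock moves, the heat which it releases varies. Conduction carries this variation to the boundary almost instantly, and there it produces a pressure gradient. This force amplifies every second mode in a band of high harmonics.

(ii) We do not estimate $P_*$ or the size of the open set. The proof requires a very small Prandtl number and boundary data near the curve $F=0$. It does not decide the stability of large waves when $\pr$ is of order one, as it is for air.
\end{remark}

\noindent{\bf Related results.}
For the isentropic model, small stationary outflows are stable by Kawashima, Nishibata and Zhu \cite{knz}. The stability theorem of \cite{knnz} was extended to large perturbations by Qin \cite{qin} and by Wan, Wang and Zou \cite{wwz}, still for waves of small amplitude.

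For non-characteristic layers of any amplitude, Nguyen and Zumbrun \cite{nz} reduced stability to a condition on an Evans function. Gu\`es, M\'etivier, Williams and Zumbrun \cite{gmwz} verified this condition at small amplitude and left large amplitudes as an open problem. Costanzino, Humpherys, Nguyen and Zumbrun \cite{chnz} found compressive isentropic outflow layers to be stable, partly by numerical computation, and they single out the full gas equations as an open case. Unstable \emph{inflow} layers of the ideal gas were found by Serre and Zumbrun \cite{sz}; see also \cite{z}. Their parity argument detects a real eigenvalue and does not see conjugate pairs. To our knowledge no unstable outflow layer of the ideal gas was known.

For shock profiles of the ideal gas, the one-dimensional results \cite{hlz,h} show stability. Texier and Zumbrun \cite{tz} proved Hopf bifurcation from shock profiles under a spectral hypothesis. On a finite interval, the computations of Barker, Melinand and Zumbrun \cite{bmz} indicate stability for the ideal gas and a Hopf bifurcation for an artificial equation of state. The closest physical phenomenon known to us is the oscillation of accretion shocks \cite{lcs,ci}. It is caused by a radiative loss term, which \eqref{nse} does not contain.

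\bigskip
\noindent{\bf Outline of the paper.}
Section \ref{sec-st} constructs stationary solutions with a standing shock and collects general facts on the linearized equations. In Section \ref{sec-sp} we reduce the eigenvalue problem to the case $\mu=0$ and solve it asymptotically, which gives Theorem \ref{th-sp}. Theorems \ref{th-nl} and \ref{th-per} are proved in Sections \ref{sec-nl} and \ref{sec-per}.

\bigskip
\noindent{\bf Notations.}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2$ on the interval under consideration, and $[f]:=f(0+)-f(0-)$. Generic positive constants are denoted by $c$ and $C$. From now on $(u,\theta)$ stands for a stationary solution, and
\[
a:=F_u=1-\theta/u^2 .
\]

\section{Stationary solution and linearized equations}\label{sec-st}

\subsection{Stationary solution with a standing shock}

We put the shock at $x=0$ and the boundary at a point $x=\ell>0$. A translation restores the domain $\R_-$. The temperature $\theta_s$ at the shock is chosen as follows.
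\begin{itemize}
\item[(A)] If $M_+\ge1$, then $\theta_s:=\ep^2<\theta_+$, where $\ep>0$ is a parameter.
\item[(B)] If $\gamma^{-1/2}<M_+<1$, then $\theta_s:=\theta_+$.
\end{itemize}
In both cases $u_+>1/2$. The roots of $F(\cdot,\theta)$ are $u^\pm(\theta):=(1\pm\sqrt{1-4\theta})/2$. Define the profile for $\mu=0$ by
\[
\theta_0'=G(u_0,\theta_0),\quad \theta_0(0)=\theta_s,\qquad
u_0=u^+(\theta_0)\ \ (x<0),\qquad u_0=u^-(\theta_0)\ \ (x>0).
\]
On the curve $F=0$ we have
\begin{equation}\label{Gslow}
G=(\cv+1)\theta+\frac{u^2}2-E=-\Bigl\{\Bigl(\cv+\frac12\Bigr)u^2-(\cv+1)u+E\Bigr\}.
\end{equation}
Thus $\theta_0'\le1/8-u_+^2/2<0$ for $x>0$. Given $\beta\in(0,1)$, we define $\ell>0$ by
\[
\theta_0(\ell)=\beta\theta_s .
\]
In case (B) the profile is constant for $x<0$. In case (A), $u_+$ is the larger root of the quadratic in \eqref{Gslow}. Hence $G<0$ on the part $u>u_+$ of the curve $F=0$, and $(u_0,\theta_0)\to(u_+,\theta_+)$ as $x\to-\infty$. Taking $u=1$ also shows that $E>1/2$.

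\begin{lemma}\label{lm-prof}
Fix $\beta$ and $\theta_s$. For small $\mu>0$ there is a stationary solution on $(-\infty,\ell]$ with $u(0)=1/2$, $u'(0)<0$, $c\le u\le C$ and
\begin{equation}\label{asign}
a\ge c\quad(x\le-C\mu),\qquad a\le-c\quad(C\mu\le x\le\ell).
\end{equation}
As $\mu\to0$, $\theta\to\theta_0$ locally uniformly, and $u\to u_0$ locally uniformly in $x\ne0$. In case {\rm (B)}, $|(u-u_+,\theta-\theta_+)|\le Ce^{cx/\mu}$ for $x\le0$. In case {\rm (A)},
\begin{equation}\label{up}
\tfrac12\le u\le1,\quad 0<\theta\le\frac{u^2}\gamma,\quad \theta'\le0,\quad \theta+|\theta'|\ge c,\quad |u'|+|\theta'|+\mu|u''|\le C
\end{equation}
for $x\le-1$, with constants that depend only on $\gamma$ and $M_+$. For $\mu=0$, \eqref{up} holds for all $x<0$.
\end{lemma}

\begin{proof}
We use Tikhonov's theorem \cite{vbk} in the following form. Suppose that the reduced solution follows a root of $F$ which is linearly attracting in the direction of integration, and that the initial value tends to a point of its basin as $\mu\to0$. Then, on bounded intervals, the solution of \eqref{ode} differs uniformly by $o(1)$ from the reduced solution corrected by the initial layer.

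Here the layer solves $U'=F(U,\theta_s)$, $U(0)=1/2$, in the variable $x/\mu$. It decreases from $u^+(\theta_s)$ to $u^-(\theta_s)$. Since $a=(2u-1)/u$ on $F=0$, the root $u^-$ attracts as $x$ increases and $u^+$ attracts as $x$ decreases.

In case (B), write \eqref{ode} in the variable $x/\mu$, in which it depends smoothly on $\mu$. At $\mu=0$ the equilibrium $(u_+,\theta_+)$ has the eigenvalues $a>0$ and $0$, and $U$ is a branch of its strong unstable manifold. This manifold depends continuously on $\mu$. It gives the solution on $x\le0$, with the exponential bound and $\theta(0)\to\theta_+$. Tikhonov's theorem gives the assertions on $[0,\ell]$.

In case (A) take $(u,\theta)(0)=(1/2,\ep^2)$. Tikhonov's theorem gives the assertions on bounded intervals. It also shows that at $x=-1/2$ the orbit lies in
\[
\cO:=\{u_+<u<1,\ \theta>0,\ G<0\}.
\]
In $\cO$ we have $0<u-u_+\le C(\theta_+-\theta)$. The orbit cannot leave $\cO$ as $x$ decreases. Indeed, $\theta$ then increases, $F<0$ on the side $u=u_+$, $F>0$ on the side $u=1$, and $G'=(1-u)F/\mu>0$ on the side $G=0$. As $\theta$ is monotone, the orbit converges to $(u_+,\theta_+)$, the only equilibrium in $\overline\cO$.

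In $\cO$ we also have $\theta/u^2\le\theta_+/u_+^2\le1/\gamma$ and $\cv\theta-\theta'\ge E-1/2>0$. Finally,
\begin{equation}\label{u2}
\mu u''=au'+\theta'/u .
\end{equation}
Integrating \eqref{u2} backward from $x=-1/2$ gives $|u'|\le C+C\mu^{-1}e^{-c/\mu}$ for $x\le-1$, and then $\mu|u''|\le C$. For $\mu=0$ the profile lies in $\cO$ for all $x<0$, and \eqref{u2} bounds $u'$ directly.
\end{proof}

\subsection{Linearized equations}

In this subsection the stationary solution is arbitrary. Write a solution of \eqref{nse} as $(e^\vp/u,\,u+\psi,\,\theta+\chi)$ and put $\Phi:=(\vp,\psi,\chi)$. Then
\begin{equation}\label{pert}
\Phi_t=L\Phi+\cN(\Phi),\qquad \psi=\chi=0\ \text{ at the boundary}.
\end{equation}
The equation $(\lambda-L)\Phi=f$ reads
\begin{subequations}\label{lin}
\begin{align}
\lambda\vp+u\vp'+\psi'-\frac{u'}u\psi&=f_1,\label{lin1}\\
\lambda\psi+u\psi'+\theta\vp'+\chi'+u'\psi-\frac{u'}u\chi-\mu u\psi''+\mu uu''\vp&=f_2,\label{lin2}\\
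\cv(\lambda\chi+u\chi')+\theta\psi'+\cv\theta'(u\vp+\psi)+u'(\theta\vp+\chi)-u\chi''-2\mu uu'\psi'&=\cv f_3,\label{lin3}
\end{align}
\end{subequations}
and the nonlinear terms are
\begin{align*}
\cN_1&=-\psi\vp_x,\qquad
\cN_2=-\psi\psi_x-\chi\vp_x+\mu u\{(e^{-\vp}-1)\psi_{xx}+(e^{-\vp}-1+\vp)u''\},\\
\cv\cN_3&=-\cv\psi\chi_x-\chi\psi_x+u(e^{-\vp}-1)(\chi_{xx}+2\mu u'\psi_x)+\mu ue^{-\vp}\psi_x^2\\
&\quad+u(e^{-\vp}-1+\vp)(\theta''+\mu u'^2).
\end{align*}

Let $j=\vp+\psi/u$, $q$ and $\eta$ be the linear perturbations of the three fluxes in \eqref{nse}. We linearize the conservation laws, and the two identities which express $u_x$ and $\theta_x$ by the fluxes. This shows that \eqref{lin} with $f=0$ is equivalent to
\begin{equation}\label{flux}
\begin{aligned}
j'&=-\lambda\Bigl(\frac ju-\frac\psi{u^2}\Bigr),\qquad q'=-\lambda j,\\
\eta'&=-\lambda\Bigl\{\Bigl(\frac{\cv\theta}u+\frac u2\Bigr)j+\Bigl(\frac12-\frac{\cv\theta}{u^2}\Bigr)\psi+\frac{\cv}u\chi\Bigr\},\\
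\chi'&=\Bigl(\cv\theta-\frac{u^2}2\Bigr)j+\cv\chi+(1-u)\psi+uq-\eta,\\
\mu\psi'&=a\psi+\Bigl(u+\frac\theta u\Bigr)j-q+\frac\chi u .
\end{aligned}
\end{equation}
For $\mu=0$ the last equation is algebraic, and
\begin{equation}\label{alg}
\begin{gathered}
\psi=\frac{u(j-q)+\chi}{1-2u},\qquad \vp=\frac{q-\chi/u-2uj}{1-2u},\\
j'=-\frac{\lambda\vp}u,\qquad \eta'=-\lambda\bigl\{\cv q+(\tfrac12-\cv)(uj+\psi)\bigr\}.
\end{gathered}
\end{equation}
At the state $(u_+,\theta_+)$, there is a solution proportional to $e^{kx}$ if and only if
\begin{equation}\label{disp}
(\xi^2-\theta_+k^2-\mu u_+k^2\xi)(\cv\xi-u_+k^2)=\theta_+k^2\xi,\qquad \xi:=\lambda+u_+k .
\end{equation}

\begin{lemma}\label{lm-exp}
{\rm (i)} For $\re\lambda>0$, \eqref{disp} has no root with $\re k=0$. It has two roots with $\re k>0$ if $\mu>0$, and one if $\mu=0$ and $\gamma M_+^2>1$.

{\rm (ii)} Let $\mu>0$, $M_+>1$, and let $\delta>0$ be small. For $\re\lambda\ge0$ there is no root with $0<\re k\le\delta$, and there are two with $\re k>\delta$.
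\end{lemma}

\begin{proof}
As in \cite{knnz}, we use the energy form and its flux,
\[
\mathcal E:=\theta|\vp|^2+|\psi|^2+\frac{\cv}\theta|\chi|^2,\qquad
\mathcal G:=u\mathcal E+2\re\{(\theta\vp+\chi)\bar\psi\}.
\]
The form $\mathcal G$ is positive definite when $u^2>\gamma\theta$. For an exponential solution, the multipliers $\theta\bar\vp$, $\bar\psi$, $\bar\chi/\theta$ give
\[
(\re\lambda)\mathcal E+(\re k)\mathcal G=\re(k^2)\,u_+\bigl(\mu|\psi|^2+|\chi|^2/\theta_+\bigr)\le C(\re k)^2|\Phi|^2 .
\]
This excludes the roots in question, so the numbers of roots do not depend on $\lambda$. We count them as $\lambda\to+\infty$. For $\mu>0$ the roots are asymptotic to $\pm(\lambda/\mu u_+)^{1/2}$, $\pm(\cv\lambda/u_+)^{1/2}$ and $-\lambda/u_+$. For $\mu=0$ they are asymptotic to $\pm(\cv\lambda/u_+)^{1/2}$ and $-\lambda/(u_+\pm\sqrt{\theta_+})$.
\end{proof}

An exponential dichotomy on a half line persists under perturbations which tend to zero at infinity \cite{coppel}. So for $\re\lambda>0$ the solutions of \eqref{flux} which are in $L^2$ near $-\infty$ decay exponentially. We call them \emph{decaying solutions}. They form a space of dimension two if $\mu>0$ and one if $\mu=0$, which depends holomorphically on $\lambda$.

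Now let $\mu>0$ be fixed. On $\R_-$ we use the spaces
\[
X:=H^1\times L^2\times L^2,\qquad Y:=H^1\times(H^2\cap H^1_0)^2,\qquad \cD:=H^2\times(H^2\cap H^1_0)^2,
\]
with respect to the measure $e^{-2\delta x}dx$. In Sections \ref{sec-sp} and \ref{sec-nl} we take $\delta=0$ and call $\lambda$ \emph{admissible} if $\re\lambda>0$. In Section \ref{sec-per} we take $\delta$ as in Lemma \ref{lm-exp} (ii) and call $\lambda$ admissible if $\re\lambda\ge0$. By that lemma, both choices give the same unstable eigenvalues. The maps $\cN:\cD\to X$ and $\cN_2,\cN_3:Y\to L^2$ are absolutely convergent sums of bounded multilinear maps of degree at least two.

\begin{lemma}\label{lm-res}
Let $\re\lambda\ge0$, $\Phi\in\cD$, $f=(\lambda-L)\Phi$ and $W:=\mu u\vp'+\psi$. With a fixed constant $C_1>0$,
\begin{equation}\label{damp}
|\lambda|^2\|\Phi\|^2+\|\Phi\|_Y^2\le C_1\re\langle f_1',W\rangle+C(\|f\|^2+\|\Phi\|^2).
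\end{equation}
For large $|\lambda|$ and any fixed $c_0>0$,
\begin{equation}\label{hf}
|\lambda|\|\Phi\|+\|\Phi\|_Y\le C\|f\|_X,\qquad
\|\Phi\|_\cD\le C\|f\|_X\ \text{ if }\re\lambda\ge c_0|\lambda| .
\end{equation}
For admissible $\lambda$, the operator $\lambda-L:\cD\to X$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
The unknown $W$ goes back to Kanel' \cite{kanel}. Apply $\mu u\pd_x$ to \eqref{lin1} and add \eqref{lin2}. The terms with $\psi''$ cancel, and
\[
\lambda W+uW'+\frac\theta{\mu u}W=\mu uf_1'+f_2+O(|\Phi|+|\psi'|+|\chi'|).
\]
Take the inner product with $W/u$. Since $\re\langle W',W\rangle=\frac12|W(0)|^2+\delta\|W\|^2\ge0$,
\begin{equation}\label{West}
c(1+\re\lambda)\|W\|^2\le\mu\re\langle f_1',W\rangle+C(\|f\|+\|\Phi\|+\|(\psi',\chi')\|)\|W\| .
\end{equation}
Next multiply \eqref{lin2} and \eqref{lin3} by $e^{-\delta x}$ and test them, without weight, with $-(e^{-\delta x}\psi)''$ and $-(e^{-\delta x}\chi)''$. This gives $\|(\psi'',\chi'')\|\le C(\|f\|+\|\Phi\|_{H^1})$. By \eqref{lin} and interpolation,
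\[
|\lambda|^2\|\Phi\|^2+\|\Phi\|_Y^2\le C(\|f\|^2+\|\Phi\|^2+\|W\|^2).
\]
Adding a large multiple of \eqref{West} and interpolating $\|(\psi',\chi')\|$ again, we obtain \eqref{damp}. The first bound in \eqref{hf} follows. If $\re\lambda\ge c_0|\lambda|$, then \eqref{West} also gives $|\lambda|\|\vp\|_{H^1}\le C\|f\|_X$, and \eqref{lin1} bounds $\vp$ in $H^2$.

By the exponential dichotomy, \eqref{lin} without boundary conditions is solvable for every $f\in X$ and has a two-dimensional kernel. The two boundary conditions reduce the index to zero.
\end{proof}

Consequently the admissible eigenvalues are bounded and isolated. Given an admissible $\lambda_1$, choose an operator $K:\cD\to X$ of finite rank such that $\lambda_1-L+K$ is invertible. Near $\lambda_1$ the eigenvalues are exactly the zeros of the holomorphic function
\begin{equation}\label{det}
d(\lambda):=\det M(\lambda),\qquad M(\lambda):=\bigl(I-K(\lambda-L+K)^{-1}\bigr)\big|_{\operatorname{Ran}K}.
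\end{equation}
By Hurwitz's theorem, they persist under small perturbations of $L$ in $\mathcal L(\cD,X)$.

\section{Spectral instability}\label{sec-sp}

In this section $(u,\theta)$ is the solution of Lemma \ref{lm-prof}, or $(u_0,\theta_0)$ if $\mu=0$. We shall fix first $\beta$, then $\ep$, and finally $\mu$.

\subsection{Estimates in front of the shock}

In case (A) the temperature is small near the shock, so the usual energy form degenerates. The sign of $\theta'$ compensates for this.

\begin{lemma}\label{lm-up}
In case {\rm (A)}, let $x_0=-1$ if $\mu>0$ and $x_0=0-$ if $\mu=0$. There are $\lambda_0\ge1$ and $C$, depending only on $\gamma$ and $M_+$, such that for $\re\lambda\ge\lambda_0$ every decaying solution on $(-\infty,x_0)$ satisfies
\begin{equation}\label{up1}
(\theta|\vp|^2+|\psi|^2)(x_0)+\|\Phi\|^2+\|\chi'\|^2\le C(|\chi|^2+|\chi\chi'|+\mu|\psi\psi'|)(x_0).
\end{equation}
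If $\mu=0$, then moreover
\begin{equation}\label{up2}
|(j,q,\eta)(0-)|\le C\bigl(\ep^{-1}|\lambda|^{-1/4}+|\lambda|^{1/2}\bigr)|\chi(0-)| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\lambda\vp+u\vp'+\psi'=g_1$ and $\lambda\psi+u\psi'+\theta\vp'=g_2$. Then
\begin{multline*}
\re\lambda\,(\theta|\vp|^2+|\psi|^2)+\tfrac12\{u\theta|\vp|^2+u|\psi|^2+2\theta\re(\vp\bar\psi)\}'
+\tfrac12u|\theta'||\vp|^2\\
=\tfrac12u'(\theta|\vp|^2+|\psi|^2)+\theta'\re(\vp\bar\psi)+\re(\theta\bar\vp g_1+\bar\psi g_2).
\end{multline*}
By \eqref{up}, the expression in braces is at least $c(\theta|\vp|^2+|\psi|^2)$, and $\theta+|\theta'|\ge c$. So for large $\re\lambda$,
\begin{equation}\label{hyp}
c\bigl\{(\theta|\vp|^2+|\psi|^2)(x_0)+\|\vp\|^2+\re\lambda\,\|\psi\|^2\bigr\}\le\re\int(\theta\bar\vp g_1+\bar\psi g_2)\,dx .
\end{equation}
Apply this with $g_1=O(|\psi|)$ and $g_2=\mu u\psi''-\chi'+O(|\Phi|)$, and add the real part of \eqref{lin3} tested with $\chi$. Integrate the terms $\mu u\psi''\bar\psi$, $u\chi''\bar\chi$ and $\theta\psi'\bar\chi$ by parts. The left-hand side gains $c(\re\lambda\,\|\chi\|^2+\|\chi'\|^2+\mu\|\psi'\|^2)$. The remaining integrals are bounded by $C\|(\psi,\chi)\|(\|\Phi\|+\|\chi'\|+\mu\|\psi'\|)$ and are absorbed for large $\re\lambda$. The boundary terms are bounded by $C(|\psi\chi|+|\chi\chi'|+\mu|\psi\psi'|)(x_0)$. This proves \eqref{up1}.

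Let $\mu=0$, $B:=(|\chi|^2+|\chi\chi'|)(0-)$ and $h:=\chi'-\theta\psi/u$. By \eqref{up1}, $\|h\|^2\le CB$, and \eqref{lin3} gives
\[
h'=\cv\lambda\chi/u+O(|\chi'|+|\Phi|).
\]
Testing with $\chi$ yields $|\lambda|\|\chi\|^2\le CB$, and therefore $\|h'\|^2\le C|\lambda|B$. Thus $|h(0-)|^2\le2\|h\|\|h'\|\le C|\lambda|^{1/2}B$. The same bound holds for $|\chi'(0-)|^2$, whence
\begin{equation}\label{up3}
|\chi'(0-)|\le C|\lambda|^{1/2}|\chi(0-)|,\qquad B\le C|\lambda|^{1/2}|\chi(0-)|^2 .
\end{equation}
Now replace $\psi$ by $\psi_1:=\psi+h/\lambda$, which removes $\chi'$ from \eqref{lin2}. The pair $(\vp,\psi_1)$ solves the system at the beginning of the proof with
\[
|g_1|+|g_2|\le C\bigl(|\psi_1|+|\chi|+(|h|+|h'|)/|\lambda|\bigr).
\]
For large $\lambda_0$, \eqref{hyp} gives $(\theta|\vp|^2+|\psi_1|^2)(0-)\le CB/|\lambda|$. Together with \eqref{up3} this shows $(\ep|\vp|+|\psi|)(0-)\le C|\lambda|^{-1/4}|\chi(0-)|$. Since $|(j,q,\eta)|\le C(|\Phi|+|\chi'|)$ by \eqref{flux}, we obtain \eqref{up2}.
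\end{proof}

In case (B) we set $\lambda_0:=0$. For $x\le-1$ the derivatives of the profile then tend to zero uniformly with $\mu$. Hence the multipliers $\theta\bar\vp$, $\bar\psi$, $\bar\chi/\theta$ give
\begin{equation}\label{up4}
\int_{-\infty}^{-1}(|\Phi|^2+|\chi'|^2)\,dx\le C(|\Phi|^2+|\chi\chi'|+\mu|\psi\psi'|)(-1)
\end{equation}
for decaying solutions, if $\lambda$ lies in a compact subset of $\{\re\lambda>\lambda_0\}$ and $\mu$ is small. In case (A), \eqref{up4} follows from \eqref{up1}.

In both cases, a decaying solution for $\mu=0$ is determined on $x<0$ by $\chi(0-)$. In case (A) this is contained in \eqref{up2}. In case (B) the solution is an exponential, and $\chi=0$ forces $\psi=\vp=0$ by \eqref{lin3} and \eqref{lin2}.

\subsection{Limit of vanishing viscosity}

Put $y:=(j,q,\eta,\chi)$ and
\[
S(u,\theta):=\Bigl(-\frac\lambda u,\ 0,\ -\lambda\Bigl(\frac u2+\frac{\cv\theta}u\Bigr),\ u-\frac{u^2}2\Bigr).
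\]
The system \eqref{flux} has the form
\[
y'=\mathbb Ay+S_u\psi,\qquad \mu\psi'=a\psi+\mathbb By,
\]
where $\mathbb A$ and $\mathbb B$ are smooth functions of $(u,\theta,\lambda)$. For $\mu=0$, a \emph{solution} will mean a pair $(y,\zeta)$, $\zeta\in\C$, such that \eqref{flux} holds for $x\ne0$ and $y+\zeta S$ is continuous at $x=0$. The number $\zeta$ is the displacement of the shock. With $\Delta:=\sqrt{1-4\theta_s}$, the continuity means
\begin{equation}\label{jump}
[j]=\frac{\lambda\zeta\Delta}{\theta_s},\qquad [q]=0,\qquad [\eta]=\Bigl(\cv-\frac12\Bigr)\lambda\zeta\Delta,\qquad [\chi]=\frac{\zeta\Delta}2 .
\end{equation}
For $\re\lambda>\lambda_0$, the solutions which decay at $-\infty$ are parametrized by $(\zeta,\chi(0-))$. Let $D_0(\lambda)$ be the determinant of the linear map $(\zeta,\chi(0-))\mapsto(\psi,\chi)(\ell)$. It is holomorphic.

\begin{proposition}\label{pro-lim}
Let $\lambda_*$ be an isolated zero of $D_0$ with $\re\lambda_*>\lambda_0$. Then every neighborhood of $\lambda_*$ contains an unstable eigenvalue for all sufficiently small $\mu>0$.
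\end{proposition}

\begin{proof}
For a solution with $\mu>0$ define
\[
\zeta:=-\psi(0)/u'(0),\qquad \tilde y:=y+\zeta S,\qquad \tilde\psi:=\psi+\zeta u' .
\]
For every small $\mu\ge0$, the vector $(\tilde y(0),\zeta)\in\C^5$ is a coordinate on the space of all solutions. By \eqref{u2},
\[
\tilde y'=\mathbb Ay+S_u\tilde\psi+\zeta S_\theta\theta',\qquad
\tilde\psi(x)=\frac1\mu\int_0^x\exp\Bigl(\frac1\mu\int_s^xa\Bigr)\Bigl(\mathbb By+\frac{\zeta\theta'}u\Bigr)(s)\,ds .
\]
By \eqref{asign}, the exponential is at most $Ce^{-c|x-s|/\mu}$ for either sign of $x$.

Let $\mu\to0$, and let $\lambda$ and the coordinates converge. Gronwall's inequality bounds $\tilde y$, $\tilde\psi$ and $\tilde y'$ on bounded intervals. So $\tilde y$ converges locally uniformly along a subsequence. For $x\ne0$ the integral formula shows that $a\tilde\psi+\mathbb By+\zeta\theta'/u\to0$. In the same way \eqref{u2} gives $au'+\theta'/u\to0$. Hence $\mu\psi'=a\psi+\mathbb By\to0$ for $x\ne0$. The limit is therefore the solution for $\mu=0$ with the limiting coordinates. It is unique, so no subsequence is needed. In particular $(\psi,\chi)(\ell)$ converges.

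Let $V_\mu(\lambda)\subset\C^5$ be the plane of coordinates of decaying solutions. If the coordinates above lie in $V_\mu(\lambda)$, then \eqref{up4} and Fatou's lemma show that the limit decays. Since the dimensions agree, $V_\mu(\lambda)\to V_0(\lambda)$ locally uniformly in $\re\lambda>\lambda_0$.

The two linear forms on $\C^5$ which give $(\zeta,\chi(0-))$ for $\mu=0$ are thus coordinates on $V_\mu(\lambda)$ for small $\mu$ and $\lambda$ near $\lambda_*$. Let $D_\mu(\lambda)$ be the determinant of the map from these coordinates to $(\psi,\chi)(\ell)$. It is holomorphic, its zeros are eigenvalues, and $D_\mu\to D_0$ uniformly near $\lambda_*$. Hurwitz's theorem completes the proof.
\end{proof}

\subsection{Eigenvalues for supersonic and transonic flows}

We now take $\mu=0$ in case (A). Between the shock and the boundary we use the variable $\tau:=\theta/\ep^2\in[\beta,1]$. In this subsection a prime on a function of $\tau$ means $d/d\tau$. To leading order the gas there oscillates in the modes
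\begin{equation}\label{bessel}
(\tau w')'+\omega^2w=0,\qquad w(\beta)=0,\quad w'(1)=0,\quad w(1)=1 .
\end{equation}
For an eigenfrequency $\omega>0$ of \eqref{bessel} put $A:=\beta w'(\beta)\ne0$. Integrating $(\tau^2w'^2+\omega^2\tau w^2)'=\omega^2w^2$, we find
\begin{equation}\label{poh}
\int_\beta^12\tau ww'\,d\tau=1-\|w\|^2=\frac{A^2}{\omega^2}.
\end{equation}
The growth rate of the mode will be
\begin{equation}\label{nu}
\nu_\omega:=\frac1{2\|w\|^2}\Bigl(\int_\beta^1\frac{\Gamma w'}\tau\,d\tau-\frac{2EA^2}{\omega^2}\Bigr),\qquad
\Gamma(\tau):=\int_\beta^\tau\Bigl(\frac12+\sigma w-\frac{\cv\sigma w'}{\omega^2}\Bigr)d\sigma .
\end{equation}

\begin{proposition}\label{pro-cav}
Fix $\beta$ and an eigenfrequency $\omega$ with $\nu_\omega\ge\lambda_0+2$. For small $\ep$, the function $D_0$ has an isolated zero
\[
\lambda=iE\omega/\ep+\nu_\omega+O(\ep^{1/4}).
\]
\end{proposition}

\begin{proof}
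Let $\lambda=iE\omega/\ep+\nu$ with $|\nu-\nu_\omega|\le1$, and let $s:=\ep\lambda/E=i\omega+\ep\nu/E$. Constants in this proof may depend on $\beta$ and $\omega$.

\smallskip\noindent\underline{\bf Step 1}.
We rescale the problem. On $0<x<\ell$ we have $u=\ep^2\tau(1+O(\ep^2))$ and, by \eqref{Gslow}, $d\tau/dx=-E\ep^{-2}(1+O(\ep^2))$. Set
\[
j=J/\ep,\qquad q=Q,\qquad \eta=\ep H,\qquad \chi=\ep^3\Theta .
\]
Then \eqref{flux} and \eqref{alg} become
\begin{equation}\label{cav}
\begin{aligned}
\tau J'&=s\{Q-\ep(\Theta/\tau+2\tau J)\}+O(\ep^2),& Q'&=sJ+O(\ep^2),\\
E\Theta'&=H-(\cv+1)\tau J+O(\ep),& H'&=\cv sQ+O(\ep).
\end{aligned}
\end{equation}
Each error term is linear in $(J,Q,H,\Theta)$, with coefficients of the stated size. By \eqref{alg}, the conditions $\psi(\ell)=\chi(\ell)=0$ are equivalent to
\begin{equation}\label{wall}
\Theta(\beta)=0,\qquad J(\beta)-\ep Q(\beta)=0 .
\end{equation}
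Parametrize the decaying solutions by $Z:=\lambda\zeta\Delta/\ep$ and $\Theta_1:=\Theta(1)$, and let these be bounded. The last relation in \eqref{jump} gives $\chi(0-)=O(\ep^2)$. Hence $(j,q,\eta)(0-)=O(\ep^{5/4})$ by \eqref{up2}. The other three relations now give
\begin{equation}\label{shock}
J(1)=Z+O(\ep^2),\qquad Q(1)=O(\ep^{5/4}),\qquad H(1)=(\cv-\tfrac12)Z+O(\ep^{1/4}).
\end{equation}

\smallskip\noindent\underline{\bf Step 2}.
We solve \eqref{cav}, \eqref{shock} to leading order. The solution is bounded, so the equations for $J$ and $Q$ give
\[
J=Zw+O(\ep),\qquad sQ=Z\tau w'+O(\ep).
\]
Since $\int_\tau^1w=\tau w'/\omega^2$, the other two equations give
\[
H=Z\Bigl(-\frac12+\cv\tau w+\frac{\cv\tau w'}{\omega^2}\Bigr)+O(\ep^{1/4}),\qquad E\Theta'=-Z\Gamma'+O(\ep^{1/4}).
\]
All errors are linear in $(Z,\Theta_1)$. Thus the condition $\Theta(\beta)=0$ determines $\Theta_1$ as a bounded multiple of $Z$, holomorphically in $\nu$. We impose it and take $Z=1$. Then $E\Theta=-\Gamma+O(\ep^{1/4})$.

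\smallskip\noindent\underline{\bf Step 3}.
It remains to solve the second equation in \eqref{wall}. By \eqref{cav} and \eqref{bessel},
\[
\Bigl(Qw-\frac{\tau Jw'}s\Bigr)'=\Bigl(s+\frac{\omega^2}s\Bigr)Jw+\ep\Bigl(\frac\Theta\tau+2\tau J\Bigr)w'+O(\ep^2).
\]
The integral of the left-hand side over $(\beta,1)$ is $Q(1)+AJ(\beta)/s$. We have $s+\omega^2/s=2\ep\nu/E+O(\ep^2)$ and $AQ(\beta)/s=-A^2/\omega^2+O(\ep)$. Using \eqref{poh} and \eqref{shock}, we obtain
\begin{align*}
\frac{EA}{\ep s}\bigl(J(\beta)-\ep Q(\beta)\bigr)
&=2\nu\|w\|^2-\int_\beta^1\frac{\Gamma w'}\tau\,d\tau+\frac{2EA^2}{\omega^2}+O(\ep^{1/4})\\
&=2\|w\|^2(\nu-\nu_\omega)+O(\ep^{1/4}).
\end{align*}
The left-hand side is holomorphic in $\nu$ and vanishes exactly where $D_0$ does. By Rouch\'e's theorem it has exactly one zero in the disc, at distance $O(\ep^{1/4})$ from $\nu_\omega$.
\end{proof}

Next we show that many modes grow. The dominant contribution comes from the term $1/2$ in $\Gamma$. It represents the kinetic energy which the moving shock converts into heat.

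\begin{lemma}\label{lm-bessel}
For small $\beta$, the problem \eqref{bessel} has at least $c\beta^{-1/2}$ eigenfrequencies with $\nu_\omega\ge c\beta^{-1/4}$.
\end{lemma}

\begin{proof}
We consider the range $16\le b:=\beta\omega^2\le25$. Let $w\not\equiv0$ solve the differential equation with $w(\beta)=0$. With $t:=2\omega\sqrt\tau$, the function $v:=t^{1/2}w$ satisfies
\[
v_{tt}+\Bigl(1+\frac1{4t^2}\Bigr)v=0,\qquad 2\sqrt b\le t\le2\omega .
\]
Since $t\ge8$ and $t^{-2}$ is integrable there, $v^2+v_t^2$ varies only by a bounded factor, and $v$ has $2\omega/\pi+O(1)$ zeros. By Sturm's oscillation theorem the range contains $(2/\pi)\beta^{-1/2}+O(1)$ eigenfrequencies. The numbers of zeros of consecutive eigenfunctions differ by one, so the sign of $A$ alternates.

For an eigenfunction, $v^2+v_t^2$ equals $2A^2/\sqrt b$ at the left end and $2\omega+O(1)$ at the right end. Moreover $(\tau w'^2+\omega^2w^2)'=-w'^2\le0$. Therefore
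\begin{equation}\label{Asize}
c\beta^{-1/4}\le|A|\le C\beta^{-1/4},\qquad |w|\le|A|/\sqrt b,\qquad \|w\|^2=1+O(\beta^{1/2}).
\end{equation}

Let $I:=\int_\beta^1w'/\tau=1+\int_\beta^1w/\tau^2$. Using \eqref{bessel} and integrating by parts twice, we get
\[
\omega^2\int_\beta^1\frac w{\tau^2}\,d\tau=\frac A{\beta^2}-2-4\int_\beta^1\frac w{\tau^3}\,d\tau .
\]
By \eqref{Asize}, the last term has modulus at most $2|A|/(\sqrt b\,\beta^2)\le|A|/(2\beta^2)$. Hence
\begin{equation}\label{Iest}
\beta I=\frac Ab(1+\vartheta)+O(\beta),\qquad |\vartheta|\le\frac12 .
\end{equation}

Put $\Gamma_1(\tau):=\int_\beta^\tau\sigma w'\,d\sigma$, so that $|\Gamma_1|\le2\tau\sup|w|$. By \eqref{bessel},
\[
\Gamma=\frac{\tau-\beta}2+\frac{\beta A-\tau^2w'+(1-\cv)\Gamma_1}{\omega^2}.
\]
Since $\int\tau w'^2=\omega^2\|w\|^2$, this gives
\[
\int_\beta^1\frac{\Gamma w'}\tau\,d\tau=\frac12-\frac{\beta I}2+\frac{\beta IA}{\omega^2}-\|w\|^2
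+\frac{1-\cv}{\omega^2}\Bigl(\Gamma_1(1)-\frac12+\int_\beta^1\frac{w\Gamma_1}{\tau^2}\,d\tau\Bigr).
\]
The third and the last term on the right are $O(\beta^{1/2}|\log\beta|)$ by \eqref{Asize} and \eqref{Iest}. Thus $2\|w\|^2\nu_\omega=-\beta I/2+O(1)$. For the modes with $A<0$ this is at least $c\beta^{-1/4}$.
\end{proof}

\subsection{Eigenvalue for subsonic flow}

\begin{proposition}\label{pro-sub}
In case {\rm (B)}, assume \eqref{subcond}. For small $\beta$, the function $D_0$ has an isolated zero with positive real part.
\end{proposition}

\begin{proof}
Let $c_+:=\sqrt{\gamma\theta_+}>u_+$ and $n_+:=1-u_++c_+$. Substituting \eqref{dim}, one checks that \eqref{subcond} is equivalent to $u_+c_+>En_+$. Hence
\[
\nu_*:=\frac{En_+}{u_+c_+/E-n_+}>0 .
\]
Let $\Lambda:=\log(1/\beta)$ and $\lambda=\nu/\Lambda$ with $|\nu-\nu_*|\le\nu_*/2$. Constants below do not depend on $\beta$.

On $(0,\ell)$ we have $1-2u\ge c$, $u=\theta+O(\theta^2)$ and $\theta'=-E+O(\theta)\le-c$. So $\ell-x\le C\theta$ and $\int_0^\ell dx/u=\Lambda/E+O(1)$. A solution with $\psi(\ell)=\chi(\ell)=0$ has $j(\ell)=q(\ell)$. It is determined by $(q_{\rm b},\eta_{\rm b}):=(q,\eta)(\ell)$, which we take bounded.

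Let $m(x):=\sup_{[x,\ell]}|(j,q,\eta)|$. From $|\chi'|\le C(|\chi|+m)$ we get $|\chi|\le C\theta m$. Then \eqref{alg} gives $|\psi|\le C\theta m$, $|\vp|\le Cm$ and $|(j,q,\eta)'|\le C|\lambda|m/u$. By Gronwall's inequality $m\le C$. It follows that $(q,\eta)=(q_{\rm b},\eta_{\rm b})+O(\Lambda^{-1})$ and $\chi'=-\eta_{\rm b}+O(\theta+\Lambda^{-1})$. Integrating the latter from $\ell$, we find
\[
\vp=q_{\rm b}-\eta_{\rm b}/E+O(\theta+\beta/\theta+\Lambda^{-1}).
\]
Therefore
\begin{equation}\label{jsub}
j(0+)=q_{\rm b}+\lambda\int_0^\ell\frac\vp u\,dx=q_{\rm b}+\frac\nu E\Bigl(q_{\rm b}-\frac{\eta_{\rm b}}E\Bigr)+O(\Lambda^{-1}).
\end{equation}

For $x<0$ the coefficients are constant. The root of \eqref{disp} with $\re k>0$ is $k=\lambda/(c_+-u_+)+O(\lambda^2)$. The decaying solution is the sound wave moving upstream, for which
\[
(q,\eta)(0-)=\{(u_+-c_+,\ E-u_+c_+)+O(\lambda)\}\,j(0-),\qquad |\chi(0-)|\le C|j(0-)| .
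\]
The last relation in \eqref{jump} determines $\zeta$ as a bounded linear function of $(q_{\rm b},\eta_{\rm b},j(0-))$. The other three say that $[j]$, $[q]$ and $[\eta]$ are $O(\Lambda^{-1})$. They form a $3\times3$ linear system for these unknowns, holomorphic in $\nu$, which is singular exactly when $D_0(\lambda)=0$. By \eqref{jsub} its determinant is, up to sign,
\[
n_+-\frac\nu E\Bigl(\frac{u_+c_+}E-n_+\Bigr)+O(\Lambda^{-1}).
\]
By Rouch\'e's theorem it has exactly one zero in the disc.
\end{proof}

\subsection{Proof of Theorem \ref{th-sp}}

Part (ii) follows from Propositions \ref{pro-sub} and \ref{pro-lim}.

For part (i), recall that $\lambda_0$ depends only on $\gamma$ and $M_+$. By Lemma \ref{lm-bessel} we can fix $\beta$ such that $N$ eigenfrequencies satisfy $\nu_\omega\ge\lambda_0+2$. By Proposition \ref{pro-cav} we can then fix $\ep$ such that $D_0$ has $N$ distinct isolated zeros with $\re\lambda>\lambda_0$ and positive imaginary part. Proposition \ref{pro-lim} gives $N$ unstable eigenvalues near them for all small $\mu$, that is, for all small $\pr$. Their conjugates are eigenvalues too.

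Finally fix $\mu$ and perturb the boundary data $(u,\theta)(\ell)$ slightly. The solution of \eqref{ode} changes little on a bounded interval and still enters $\cO$. There $\theta_+-\theta$ decreases as $x$ decreases, and it controls $u-u_+$. So the stationary solution exists and depends continuously on the data in the supremum norm. By \eqref{ode} the same holds for its derivatives. The eigenvalues persist by the observation following \eqref{det}. \qed

\section{Nonlinear instability}\label{sec-nl}

We prove Theorem \ref{th-nl} by constructing a solution which tends to the stationary solution as $t\to-\infty$. It is a series of exponentials, as in Lyapunov's first method.

Let $\lambda$ be an unstable eigenvalue with the largest real part $\sigma$. Let $\Phi_*$ be an eigenfunction, chosen real if $\lambda$ is real. For $m,n\ge0$ with $m+n\ge2$, the numbers $\lambda_{mn}:=m\lambda+n\bar\lambda$ are not eigenvalues. They satisfy $\re\lambda_{mn}=(m+n)\sigma\ge\sigma|\lambda_{mn}|/|\lambda|$. So \eqref{hf} gives
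\[
\sup_{m+n\ge2}\|(\lambda_{mn}-L)^{-1}\|_{\mathcal L(X,\cD)}<\infty .
\]

Consider the Banach space of formal series $\Phi=\sum_{m+n\ge1}\Phi_{mn}z^m\bar z^n$ with the norm $\sum\|\Phi_{mn}\|_\cD$. By multilinearity, $\cN$ maps it into the corresponding space of $X$-valued series without linear terms. On a ball of small radius $r$ its Lipschitz constant is $O(r)$. For small $r>0$, the contraction principle therefore gives a unique small solution of
\[
\Phi_{10}=r\Phi_*,\qquad \Phi_{01}=r\bar\Phi_*,\qquad \Phi_{mn}=(\lambda_{mn}-L)^{-1}\cN(\Phi)_{mn}\quad(m+n\ge2).
\]
Uniqueness implies $\Phi_{nm}=\bar\Phi_{mn}$. Setting $z=e^{\lambda t}$, we obtain a real solution of \eqref{pert} for $t<0$ with
\[
\Phi(t)=2r\re(e^{\lambda t}\Phi_*)+O(e^{2\sigma t})\quad\text{in }\cD .
\]
In particular $\Phi(t_1)\ne0$ for some $t_1\le-1$.

For $t\le-1$, all time derivatives of $\Phi$ are $O(e^{\sigma t})$ in $H^2$. Suppose that this holds in $H^k$, $k\ge2$. Solving the last two equations of \eqref{pert} for $\psi_{xx}$ and $\chi_{xx}$ gives it for $(\psi,\chi)$ in $H^{k+1}$. Solving the first equation for $\vp_x$ then gives it for $\vp$ in $H^{k+1}$. Thus $\Phi$ is smooth, and $\|\Phi(t)\|_{H^k}\le C_ke^{\sigma t}$ for all $k$. For large $T$, the solution $\Phi(t+t_1-T)$, $0\le t\le T$, has the required properties. \qed

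\section{Time-periodic solution}\label{sec-per}

In this section $M_+>1$, and the spaces carry the weight $e^{-2\delta x}$ with small $\delta>0$. We move the boundary along the unstable profile until the flow becomes stable, and bifurcate at the first loss of stability. We do not know that the critical eigenvalues are simple or non-resonant. We therefore use a topological argument, of the kind introduced by Alexander and Yorke \cite{ay}, Ize \cite{ize}, and Chow, Mallet-Paret and Yorke \cite{cmy}.

\subsection{Crossing of eigenvalues}

Let $(u,\theta)$ be the unstable profile on $(-\infty,\ell]$ obtained in Section \ref{sec-sp}. For $\alpha\le\ell$, the translate $(u,\theta)(\cdot+\alpha)$ is a stationary solution on $\R_-$ with boundary data $(u,\theta)(\alpha)$. Let $L_\alpha$ be its linearized operator. The profile stays in a compact set on which \eqref{ode} is analytic. It therefore extends holomorphically and boundedly to a complex neighborhood of uniform width, and $\alpha\mapsto L_\alpha\in\mathcal L(\cD,X)$ is holomorphic.

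We note two facts. First, $\lambda=0$ is never an eigenvalue. Indeed, for $\lambda=0$ the functions $j,q,\eta$ are constant, hence zero. Then $(\psi,\chi)$ solves a homogeneous first order system with zero data at the boundary.

Second, $L_\alpha$ has no eigenvalue with $\re\lambda\ge0$ when $-\alpha$ is large. This is the weighted estimate of \cite{knnz}. For an eigenfunction, the multipliers $e^{-2\delta x}(\theta\bar\vp,\bar\psi,\bar\chi/\theta)$ and the positivity of $\mathcal G$ give
\[
c\delta\|\Phi\|^2+c\|(\psi',\chi')\|^2\le C\delta\|\Phi\|\|(\psi',\chi')\|+o(1)\bigl(\|\Phi\|^2+\|(\psi',\chi')\|^2\bigr)
\]
as $\alpha\to-\infty$. We fix $\delta$ small and then $\alpha_0<\ell$ such that this forces $\Phi=0$ for $\alpha=\alpha_0$.

By Lemma \ref{lm-res}, the pairs $(\lambda,\alpha)$ such that $\alpha\in[\alpha_0,\ell]$, $\re\lambda\ge0$ and $\lambda$ is an eigenvalue of $L_\alpha$ form a compact set. Let $\Sigma$ be its part with $\re\lambda=0$, and let
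\[
\alpha_*:=\inf\{\alpha\in[\alpha_0,\ell]\,;\ L_\alpha\text{ has an unstable eigenvalue}\}.
\]
Since unstable eigenvalues persist, $\alpha_0<\alpha_*<\ell$ and there are none for $\alpha\in[\alpha_0,\alpha_*]$. Along a sequence $\alpha\downarrow\alpha_*$, unstable eigenvalues converge to an eigenvalue $i\omega_*$ of $L_{\alpha_*}$. By the first fact and conjugation we may assume $\omega_*>0$.

\begin{lemma}\label{lm-iso}
Every point of $\Sigma$ with $\alpha\le\alpha_*$ is isolated in $\Sigma$.
\end{lemma}

\begin{proof}
Otherwise take an accumulation point $(\lambda_1,\alpha_1)$ with the least $\alpha_1$. Then $\alpha_0<\alpha_1\le\alpha_*$. Let $d(\lambda,\alpha)$ be the function \eqref{det} near this point. The holomorphic functions $d(\lambda,\alpha)$ and $\overline{d(-\bar\lambda,\bar\alpha)}$ both vanish on $\Sigma$. Their common zero $(\lambda_1,\alpha_1)$ is not isolated, so they vanish on a non-constant holomorphic curve through it. Since $d(\cdot,\alpha_1)\not\equiv0$, the coordinate $\alpha$ is not constant on this curve. It thus takes all values near $\alpha_1$.

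Hence for each real $\alpha<\alpha_1$ close to $\alpha_1$ there is $\lambda$ with $d(\lambda,\alpha)=d(-\bar\lambda,\alpha)=0$. As $L_\alpha$ has no unstable eigenvalue, $\re\lambda=0$. So $\Sigma$ has an accumulation point with $\alpha<\alpha_1$, a contradiction.
\end{proof}

Let $\cJ$ be the set of integers $n\ge1$ for which $in\omega_*$ is an eigenvalue of $L_{\alpha_*}$. It is finite and contains $1$. For $n\in\cJ$ let $K_n$, $M_n(\lambda,\alpha)$ and $d_n(\lambda,\alpha)$ be as in \eqref{det} near $(in\omega_*,\alpha_*)$. Put $K_{-n}:=\bar K_n$, and $K_n:=0$ if $|n|\notin\cJ$. Consider
\[
\cR:=\{(\omega,\alpha)\,;\ |\omega-\omega_*|\le r_1,\ |\alpha-\alpha_*|\le r_2\},
\]
where first $r_1$ and then $r_2$ is chosen small. By \eqref{hf} for large $|n|$ and by continuity for the other $n$, all operators $in\omega-L_\alpha+K_n$ are invertible on $\cR$, and
\begin{equation}\label{mode}
(1+|n|)\|\Phi\|\le C\|(in\omega-L_\alpha+K_n)\Phi\|_X,\qquad n\in\mathbb Z .
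\end{equation}

Let $n\in\cJ$ and consider the half disc $|\lambda-in\omega_*|\le nr_1$, $\re\lambda\ge0$. For $|\alpha-\alpha_*|\le r_2$, the function $d_n(\cdot,\alpha)$ has no zero on its arc. By Lemma \ref{lm-iso} it has none on the diameter unless $\alpha=\alpha_*$. So the number of zeros in the half disc is constant on each side of $\alpha_*$, and it is zero for $\alpha<\alpha_*$. Orient $\pd\cR$ suitably. By the argument principle, the winding number of $d_n(in\omega,\alpha)$ along $\pd\cR$ is the difference of these two numbers. Hence
\begin{equation}\label{wind}
\text{the winding numbers are non-negative, and positive for $n=1$.}
\end{equation}

\subsection{Estimates for the periodic problem}

After rescaling time, we seek $2\pi$-periodic solutions of
\begin{equation}\label{per}
\omega\Phi_t=L_\alpha\Phi+\cN(\Phi),\qquad(\omega,\alpha)\in\cR .
\end{equation}
The term $\cN_1=-\psi\vp_x$ loses a derivative, so we keep it in the linear operator. Write $H^sB$ for the space of $2\pi$-periodic $H^s$ functions of $t$ with values in $B$, and put
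\[
\tn\Phi_s:=\|\Phi\|_{H^{s+1}L^2}+\|\Phi\|_{H^sY}+\|\vp\|_{H^{s-1}H^2},\qquad s=1,2 .
\]
Let $P_N$ be the projection onto the Fourier modes $|n|\le N$, where now $N$ is any integer with $N\ge\max\cJ$. Let $\cD_N$ and $X_N$ be the spaces of real trigonometric polynomials of degree at most $N$ with values in $\cD$ and $X$. Let $K$ act as $K_n$ on the $n$-th mode. For a real function $b(t,x)$ with $b(t,0)=0$ define
\[
\cA_b\Phi:=\omega\Phi_t-L_\alpha\Phi+K\Phi+P_N(b\vp_x,0,0).
\]

\begin{lemma}\label{lm-per}
There are $b_0>0$ and $C$, independent of $N$ and of $(\omega,\alpha)\in\cR$, such that for $|b|:=\|b\|_{H^2H^2}\le b_0$ the operator $\cA_b:\cD_N\to X_N$ is invertible and
\[
\tn\Phi_s\le C\|\cA_b\Phi\|_{H^sX},\qquad s=1,2 .
\]
\end{lemma}

\begin{proof}
Let $f:=\cA_b\Phi$ and $e:=\|f\|_{H^sX}+|b|\tn\Phi_s$. By the Sobolev inequality in $t$ and in $x$,
\[
\|b\vp_x\|_{H^{s-1}H^1}+\|b\vp_x\|_{H^sL^2}\le C|b|\tn\Phi_s .
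\]
Thus $\|\cA_0\Phi\|_{H^{s-1}X}\le Ce$. By \eqref{mode}, and since $K$ involves only finitely many modes,
\begin{equation}\label{low}
\|\Phi\|_{H^sL^2}+\|K\Phi\|_{H^sX}\le Ce .
\end{equation}

Apply \eqref{damp} to each mode, with $\lambda=in\omega$ and the right-hand side $f-K\Phi-P_N(b\vp_x,0,0)$. Multiply by $1+n^{2s}$ and sum. Since $P_NW=W$, we obtain
\[
\|\Phi\|_{H^{s+1}L^2}^2+\|\Phi\|_{H^sY}^2\le Ce^2+Ce\tn\Phi_s
+C\sum_{k=0,s}\Bigl|\int_0^{2\pi}\langle\pd_t^k(b\vp_x)_x,\pd_t^kW\rangle\,dt\Bigr| .
\]
In the difference $\pd_t^k(b\vp_x)_x-b\,\pd_t^k\vp_{xx}$, at most $s-1$ time derivatives fall on $\vp_{xx}$. So its norm in $L^2L^2$ is at most $C|b|\tn\Phi_s$. The remaining term is
\[
\int_0^{2\pi}\langle b\,\pd_t^k\vp_{xx},\ \mu u\,\pd_t^k\vp_x+\pd_t^k\psi\rangle\,dt .
\]
An integration by parts in $x$, which has no boundary term, bounds it by $C|b|\tn\Phi_s^2$. Finally, solving the first equation for $u\vp_x$ gives $\|\vp\|_{H^{s-1}H^2}\le C(\|\Phi\|_{H^sY}+e)$.

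Altogether $\tn\Phi_s\le Ce$, which is the desired estimate when $b_0$ is small. The operator $\cA_0$ is invertible, and the estimate holds for $\cA_{\vartheta b}$, $0\le\vartheta\le1$. So $\cA_b$ is invertible by the method of continuity.
\end{proof}

Let $V:=\bigoplus_{n\in\cJ}\operatorname{Ran}K_n$. We identify $z=(z_n)\in V$ with the function $\sum2\re(z_ne^{int})$. A time shift by $\vartheta$ multiplies $z_n$ by $e^{in\vartheta}$. For small $z\in V$ consider on $\cD_N$ the map
\[
\Phi\mapsto\hat\Phi:=\cA_\psi^{-1}\bigl(z+P_N(0,\cN_2(\Phi),\cN_3(\Phi))\bigr).
\]
The spaces $H^1$ and $H^2$ in time are algebras, so Lemma \ref{lm-per} gives $\tn{\hat\Phi}_2\le C(|z|+\tn\Phi_2^2)$. Thus a small ball $\tn\Phi_2\le r_0$ is mapped into itself. For two of its elements,
\[
\|(\psi^1-\psi^2)\hat\vp^2_x\|_{H^1H^1}\le C\tn{\Phi^1-\Phi^2}_1\tn{\hat\Phi^2}_2 ,
\]
where superscripts are indices. Lemma \ref{lm-per} with $s=1$ then gives $\tn{\hat\Phi^1-\hat\Phi^2}_1\le Cr_0\tn{\Phi^1-\Phi^2}_1$. The ball is complete in this norm, because the two norms are equivalent for fixed $N$.

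Hence there is a unique fixed point $\Phi_N(\omega,\alpha,z)$. It is continuous, commutes with time shifts, and satisfies
\begin{equation}\label{fix}
\begin{gathered}
\omega\pd_t\Phi_N-L_\alpha\Phi_N-P_N\cN(\Phi_N)=z-K\Phi_N=:g_N(\omega,\alpha,z)\in V,\\
\tn{\Phi_N}_2\le C|z|,\qquad \tn{\Phi_N-\cA_0^{-1}z}_1\le C|z|^2 .
\end{gathered}
\end{equation}
In particular, uniformly in $N$,
\begin{equation}\label{red}
g_N(\omega,\alpha,z)=\bigl(M_n(in\omega,\alpha)z_n\bigr)_{n\in\cJ}+O(|z|^2).
\end{equation}

\subsection{Proof of Theorem \ref{th-per}}

\begin{lemma}\label{lm-top}
There is $r_3>0$, independent of $N$, such that for every $r\in(0,r_3)$ the map $g_N$ has a zero with $(\omega,\alpha)\in\cR$ and $|z|=r$.
\end{lemma}

\begin{proof}
Suppose that there is no zero with $|z|=r$. Identify $\cR$ with the disc $\{p\in\C\,;\,|p|\le1\}$. Choose coordinates $z_1,\dots,z_m$ on $V$ such that time shifts act on $z_l$ by $e^{in_l\vartheta}$, $n_l\in\cJ$.

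For small $r$, \eqref{red} shows that on $\{|p|=1\}\times\{|z|=r\}$ the map $g_N$ is homotopic to its linear part through equivariant maps without zeros. A loop of invertible complex matrices is determined up to homotopy by the winding number of its determinant. So by \eqref{wind} we can deform further to the map $(p^{k_l}z_l)_l$, where the integers $k_l$ are non-negative and not all zero. Attaching these homotopies as a collar, we get an equivariant map without zeros on $\{|p|\le1\}\times\{|z|=r\}$ which equals $(p^{k_l}z_l)_l$ for $|p|=1$.

Substitute $z=r\,(v_l^{n_l})_l/|(v_l^{n_l})_l|$ with $v$ in the unit sphere of $\C^m$. The result is a section without zeros, over the product of the disc and $\C P^{m-1}$, of the sum of the line bundles of degrees $n_l$. On a second disc take the section $z(v)$, and glue the two by the transition functions $p^{k_l}$. We obtain a section without zeros of a sum of $m$ line bundles of bidegrees $(k_l,n_l)$ over $\C P^1\times\C P^{m-1}$. The top Chern number of this bundle must then vanish. But up to sign it equals $\sum_lk_l\prod_{l'\ne l}n_{l'}>0$.
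\end{proof}

Fix $r\in(0,r_3)$, take such a zero $(\omega_N,\alpha_N,z_N)$ for each $N$, and let $N\to\infty$. Along a subsequence, $(\omega_N,\alpha_N,z_N)\to(\omega,\alpha,z)$ and $\Phi_N$ converges weakly to some $\Phi$ with $\tn\Phi_2\le Cr$. The sequence is bounded in $H^1H^2$, so $\Phi_N$ and $\pd_x\Phi_N$ converge locally uniformly. As $\cN$ is affine in the second derivatives, we can pass to the limit in \eqref{fix}. Thus $\Phi$ solves \eqref{per} with $\psi=\chi=0$ at $x=0$.

Since $K$ has finite rank, $K\Phi=z$ and $|z|=r>0$. So $\Phi$ has a non-zero harmonic $n\ge1$ and is not stationary. The bound on $\tn\Phi_2$ shows that $\Phi$, $\Phi_t$ and $\Phi_x$ are continuous and that $|\Phi|\le Cre^{\delta x}$. By the equations, $\psi_{xx}$ and $\chi_{xx}$ are continuous too.

Hence $\Phi(\omega t,x)$ defines a classical periodic solution of \eqref{nse}, \eqref{bc} with the constant boundary data $(u,\theta)(\alpha)$. Its density and temperature are positive for small $r$. The profile itself converges exponentially, since $(u_+,\theta_+)$ is a hyperbolic equilibrium of \eqref{ode} for $M_+>1$. Letting $\cR$ shrink to $(\omega_*,\alpha_*)$ and $r\to0$, we obtain the sequence in Theorem \ref{th-per}. \qed

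\end{document}
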